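\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\HH}{{\mathcal H}^1}
\newtheorem{theo}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{prob}{Problem}

\begin{document}

\title[Almost existence for commuting Hamiltonians.]{Almost existence of
leafwise loops for commuting Hamiltonians.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V. Ginzburg showed that, near a displaceable regular level of $k$
commuting Hamiltonians, a dense set of levels carries leafwise loops of
positive area. He asked whether a version of the almost existence
theorem holds for these loops. We prove such a version: from every value
issues a rectifiable arc almost all of whose points carry loops, and the
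integral of the period along the arc is at most the displacement energy.
Under an additional hypothesis we obtain loops on Lebesgue almost every
level. This covers every natural mechanical system on $\R^{2n}$ with one
extra integral.
\end{abstract}

\maketitle

\section{Introduction}
Let $(W^{2n},\omega)$ be either the standard $\R^{2n}$ or a closed
connected symplectic manifold with $\omega|_{\pi_2(W)}=c_1|_{\pi_2(W)}=0$.
Hamiltonian vector fields are defined by $\omega(X_H,\cdot)=-dH$.
Consider an open set $U\subset W$, an open ball $B\subset\R^k$ and a
smooth, proper, surjective submersion
$$K=(K_1,\ldots,K_k):U\longrightarrow B,\qquad \{K_i,K_j\}=0.$$
Write $X_j=X_{K_j}$ and $X_\xi=\sum\xi_jX_j$ for $\xi\in\R^k$, and let
$\varphi^\xi$ be the time-one map of $X_\xi$. The levels $M_a=K^{-1}(a)$
are closed coisotropic submanifolds. Their characteristic leaves are the
orbits of the locally free $\R^k$-action $\varphi$.

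By a \textit{loop over} $a$ we mean a pair $(x,\xi)$ such that
$x\in M_a$, $\xi\neq0$, $\varphi^\xi(x)=x$, and the closed curve
$\varphi^{t\xi}(x)$, $0\le t\le1$, is contractible in $W$. We call $\xi$
its period and write $A(x,\xi)$ for the symplectic area it bounds. The
value $a$ is \textit{periodic} if there is a loop of positive area over
it. Since the leaves are isotropic quotients of $\R^k$, this is the same
as asking for a closed curve in a leaf of $M_a$ which is contractible in
$W$ and has positive area.

We assume throughout that $U$ is displaced by the time-one map of a
compactly supported Hamiltonian $G$ with
$$\|G\|=\int_0^1(\max G_t-\min G_t)\,dt\le e.$$
Near a displaceable level this can be arranged by shrinking $B$. For
$k=1$ almost every value is periodic; this is the almost existence
theorem. For general $k$, V. Ginzburg proved that the periodic values are
dense, \cite[Theorem 2.11]{G2}, and raised the following question,
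\cite[Section 1.3]{G2}.

\begin{prob}\label{P}
Does a version of the almost existence theorem hold for $k\geq2$
commuting Hamiltonians?
\end{prob}

Denote by $\HH$ the one-dimensional Hausdorff measure and set
$$T(a)=\inf\{|\xi| \mid (x,\xi)\textrm{ is a loop over }a,\
0<A(x,\xi)\le3e\}\in(0,\infty].$$
Our first result gives an affirmative answer, with no further assumption
on $K$.

\begin{theo}\label{arc}
Let $D\subset B$ be a closed ball and $b$ an interior point of $D$. There
is an arc $\Gamma\subset D$ of finite length which joins $b$ to
$\partial D$ and satisfies
$$\int_\Gamma T\,d\HH\le e.$$
In particular $\HH$-almost every point of $\Gamma$ is a periodic value.
\end{theo}

For $k=1$ the theorem gives $\int_BT\le2e$, so it contains the classical
result. For any $k$, it shows that each closed ball of radius $2e/R$ in
$B$ contains a rectifiable set of length at least $e/R$ on which
$T\le R$. On the other hand, for $k\ge2$ the Lebesgue measure of
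$\{T\le R\}$ has no positive lower bound in terms of $e$, $R$ and $B$;
see Section \ref{ex}. To obtain a statement about Lebesgue measure we
need a hypothesis.

\begin{df}\label{null}
A $1$-form $\alpha$ on an open subset of $U$ is called stabilizing if,
for some constant $\kappa\in\R$, the vector fields $X_1,\ldots,X_k$ lie
in the kernel of $d\alpha-\kappa\omega$. A vector
$\theta\in\R^k\setminus\{0\}$ is called null for $M_b$ if there is a
$\varphi$-invariant probability measure $\mu$ on $M_b$ such that
$$\int\alpha(X_\theta)\,d\mu=0$$
for every stabilizing form $\alpha$ defined near $M_b$.
\end{df}

Closed forms and local primitives of $\omega$ are stabilizing. They are
not required to extend to $W$.

\begin{theo}\label{leb}
Suppose that some linear hyperplane in $\R^k$ contains no null vector for
$M_b$. Then $T(a)<\infty$ for Lebesgue almost every $a$ in a neighborhood
of $b$.
\end{theo}

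For $k=1$ the hypothesis is empty. For $k\geq 2$ we do not know whether
it can be removed. Thus Problem \ref{P} is solved here unconditionally
along arcs, while for Lebesgue measure it is solved only under this
hypothesis. The next theorem lists cases in which the hypothesis holds.

\begin{theo}\label{app}
Lebesgue almost every value near $b$ is periodic in each of the following
cases.
\begin{enumerate}
\item There are stabilizing forms $\alpha_1,\ldots,\alpha_{k-1}$ near
$M_b$ such that the symmetric part of $(\alpha_i(X_j))_{i,j\le k-1}$ is
positive definite on $M_b$.
\item $k=2$ and $M_b$ lies in a connected regular level of $K_1$ which
has contact type, not necessarily restricted.
\item $k=2$, $W=\R^{2n}$ and $K_1=\frac12|p|^2+V(q)$.
\end{enumerate}
\end{theo}

For one Hamiltonian on $\R^{2n}$, the density of periodic values is due
to H. Hofer and E. Zehnder, \cite{HZ1}, and full measure to M. Struwe,
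\cite{St}. For other manifolds see \cite{HZ2,MS,Sch,FH}. In higher
codimension Ph. Bolle, \cite{B}, found loops of positive area on contact
type and stable coisotropic submanifolds of $\R^{2n}$. Ginzburg extended
this to displaceable stable submanifolds of aspherical manifolds,
including a class of open ones which we do not consider here. A stable
submanifold is a level of a map $K$ which has $k$ stabilizing forms with
$\alpha_i(X_j)=\delta_{ij}$, so it has no null vectors at all. Theorem
\ref{app}(1) says that with one form fewer, loops still exist on almost
every level. They need not exist on every level, as we show in Section
\ref{ex}. For families without stability, the closest earlier results
that we know are Ginzburg's density theorem and its extension to certain
rational manifolds by M. Bator\'eo, \cite{Ba}.

The proof treats the least period as a conformal factor on $B$. If $b$
were farther than $e$ from $\partial D$ in the resulting metric, the
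distance function would give a Hamiltonian $h\circ K$ of height greater
than $e$ which is too slow to have the periodic orbit that Floer theory
requires. For Theorem \ref{leb} we run this argument in thinner and
thinner tubes around a line segment. The slope of $h$ across the tube
then blows up, and the periods have to be bounded by other means. Here we
use two known tools. One is Ginzburg's Floer trajectory of bounded energy
ending at the maximum, \cite{G2}. The other is Bolle's estimate of the
integrals of stabilizing forms by the energy, \cite{B}, in the Floer
theoretic form given to it by D. Dragnev, \cite{D}, and Ginzburg,
\cite{G2}.

Section \ref{loops} contains three elementary lemmas on loops, and
Section \ref{floer} the Floer theory. Theorem \ref{arc} is proved in
Section \ref{pf1}, and Theorems \ref{leb} and \ref{app} in Section
\ref{pf2}. Section \ref{ex} gives two examples.

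\section{Consequences of the definitions.}\label{loops}

\begin{lm}\label{cpt}
Let $C\subset B$ be compact. There is $\delta_C>0$ such that
$|\xi|\ge\delta_C$ whenever $\xi\ne0$, $K(x)\in C$ and
$\varphi^\xi(x)=x$. For every $R$, the loops over $C$ with $|\xi|\le R$
form a compact set on which $A$ is continuous.
\end{lm}

\noindent\textbf{Proof.} The map $\xi\mapsto\varphi^\xi(x)$ is an
immersion and $K^{-1}(C)$ is compact. Hence this map is injective on a
ball around $0$ whose radius does not depend on $x\in K^{-1}(C)$. This
gives $\delta_C$. The rest follows because $C^1$-close closed curves
cobound a cylinder of small area. $\Box$

\medskip
In particular the sets $\{T<R\}$ are $\sigma$-compact, so $T$ is a Borel
function.

\begin{lm}\label{sard}
The values over which there is a loop of zero area form a
$\sigma$-compact set of Lebesgue measure zero.
\end{lm}

\noindent\textbf{Proof.} The set is $\sigma$-compact by Lemma \ref{cpt}.
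For $(x,\xi)\in U\times\R^k$ near a given loop, close up the path
$\varphi^{t\xi}(x)$, $0\le t\le1$, by the short geodesic from
$\varphi^\xi(x)$ to $x$ in some fixed metric. The area $S(x,\xi)$ of the
resulting curve is a smooth function.

If $(x,\xi)$ is a loop, the geodesic is constant and does not contribute
to the first variation of area. Let $Y(t)$ be the variation of
$\varphi^{t\xi}(x)$ induced by a variation of $(x,\xi)$. Since $K$ is
preserved by $\varphi$, the variation of $S$ is
$$\int_0^1\omega(Y(t),X_\xi)\,dt=\int_0^1\langle\xi,dK(Y(t))\rangle\,dt
=\langle\xi,dK(Y(0))\rangle .$$
Thus $dS=\langle\xi,dK\rangle\ne0$ at every loop. Near a loop of zero
area, $\{S=0\}$ is therefore a smooth hypersurface, and every loop on it
is a critical point of the restriction of $K$ to it. Countably many such
hypersurfaces contain all loops of zero area, and Sard's theorem applies.
$\Box$

\medskip
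Given a linear subspace $\Pi\subset\R^k$, we write $v=v'+v''$ with
$v'\in\Pi$ and $v''\in\Pi^\perp$. The integral of a $1$-form $\alpha$
along a loop is denoted by $\oint\alpha$.

\begin{lm}\label{cone}
Suppose that $\Pi$ contains no null vector for $M_b$. Then there are a
closed ball $C\subset B$ centered at $b$, stabilizing forms
$\alpha_1,\ldots,\alpha_N$ defined near $K^{-1}(C)$, and $c>0$, such that
every loop over $C$ satisfies
\begin{equation}\label{ineq}
c\,|\xi|\le|\xi''|+\sum_{i=1}^N\Big|\oint\alpha_i\Big|.
\end{equation}
\end{lm}

\noindent\textbf{Proof.} Consider the pairs $(\theta,\mu)$, where
$\theta\in\Pi$ is a unit vector and $\mu$ is an invariant probability
measure on $M_b$. They form a compact space, covered by the open sets
$\{\int\alpha(X_\theta)\,d\mu\neq0\}$ with $\alpha$ stabilizing. Choose
$\alpha_1,\ldots,\alpha_N$ giving a finite subcover.

If no $C$ and $c$ work for these forms, there are loops
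$(x_\nu,\xi_\nu)$ with
$$K(x_\nu)\to b,\qquad \frac{\xi_\nu}{|\xi_\nu|}\to\theta\in\Pi,\qquad
\frac1{|\xi_\nu|}\oint_{(x_\nu,\xi_\nu)}\alpha_i\to0 .$$
Each $d\alpha_i$ vanishes on the leaves. Hence the integral of $\alpha_i$
along $(y,\xi_\nu)$ is the same for all $y$ in the leaf of $x_\nu$, and
by continuity for all $y$ in its closure. Since $\R^k$ is abelian, this
closure carries an invariant probability measure $\mu_\nu$. By invariance
$$\int\alpha_i(X_{\xi_\nu})\,d\mu_\nu=\oint_{(x_\nu,\xi_\nu)}\alpha_i .$$
A weak limit point $\mu$ of the $\mu_\nu$ is an invariant probability
measure on $M_b$ with $\int\alpha_i(X_\theta)\,d\mu=0$ for all $i$. This
contradicts the choice of the forms. $\Box$

\section{Review of Floer homology and the connecting trajectory.}
\label{floer}

If $W=\R^{2n}$, then $U$ and the support of $G$ lie in a cube, which we
embed in a flat torus. This changes neither the loops nor their areas.
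From now on $W$ is therefore closed.

\subsection{The Floer complex.}
For $F:S^1\times W\to\R$ and a contractible closed curve $y$ of area
$A(y)$, put
$$\A_F(y)=\int_0^1F(t,y(t))\,dt-A(y).$$
Given a compatible almost complex structure $J$, the negative gradient
lines of $\A_F$ are the maps $u:\R\times S^1\to W$ with
\begin{equation}\label{fl}
u_s+J(u_t-X_F)=0 .
\end{equation}
The energy $E(u)=\int|u_s|^2\,ds\,dt$ equals the total drop of the
action.

For non-degenerate $F$ and generic $t$-dependent $J$, the Floer complex
$CF_*(F)$ is generated over $\Z_2$ by the contractible $1$-periodic
orbits. It is graded by the Conley--Zehnder index, normalized so that a
maximum of a $C^2$-small Morse function has index $n$. If $x$ occurs in
$\partial y$, there is a solution of (\ref{fl}) running from $y$ at
$s=-\infty$ to $x$ at $s=+\infty$. The action of a chain is the largest
action of an orbit occurring in it. We use the following standard facts;
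see \cite{Sa,Sw,U}, and \cite{FGS} for the last inequality in (c).
\begin{enumerate}
\item[(a)] $HF_n(F)=\Z_2$. If $f$ is a Morse function which is
$C^2$-close to a constant, its only $1$-periodic orbits are its critical
points, and $CF_n(f)$ is generated by the local maxima.
\item[(b)] Let $F_0,F_1$ be non-degenerate and $\varepsilon>0$. The linear
homotopies between them, after arbitrarily small perturbations, define
chain homotopy equivalences $\Phi:CF_*(F_0)\to CF_*(F_1)$ and
$\Psi:CF_*(F_1)\to CF_*(F_0)$. Moreover
$\Phi\Psi+\mathrm{id}=\partial P+P\partial$, where $P$ raises the action
by at most $\|F_0-F_1\|+\varepsilon$.
\item[(c)] Let $\sigma(F)$ be the least action of a cycle generating
$HF_n(F)$. Then $|\sigma(F_0)-\sigma(F_1)|\le\max|F_0-F_1|$, so $\sigma$
extends continuously to all Hamiltonians. If the time-one map of $G$
displaces the support of $F$, then $\sigma(F)\le\|G\|$.
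\end{enumerate}

\subsection{A trajectory ending at the maximum.}
Fix a compatible, $t$-independent $J$. The next proposition is a form of
Ginzburg's result on connecting trajectories, \cite{G2}. We include a
proof of the statement that we need.

\begin{prop}\label{traj}
Let $H\geq0$ be a smooth function supported in $U$, with $m=\max H>e$.
Assume that $Z=\{H=m\}$ has non-empty interior, that the Hessian of $H$
vanishes on $Z$, and that some compact neighborhood $Q$ of $Z$ contains
no non-constant $1$-periodic orbit. Then there are a solution $u$ of
(\ref{fl}) for $H$, with $0<E(u)\le e$, and sequences
$s_j^\pm\to\pm\infty$ with the following properties. The curves
$u(s_j^+,\cdot)$ converge in $C^1$ to a point of $Z$, and the curves
$u(s_j^-,\cdot)$ converge in $C^1$ to a contractible $1$-periodic orbit
$y$ with $\A_H(y)=m+E(u)$.
\end{prop}

\noindent\textbf{Proof.} Pick $x_0$ in the interior of $Z$ and a Morse
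function $g$ whose only local maximum is $x_0$, with $g(x_0)=0$. Put
$f_\nu=m+g/\nu$ for large $\nu$. Then $H+g/\nu\le f_\nu$, with equality
on a small closed ball around $x_0$. The only $1$-periodic orbit
contained in this ball is $x_0$. Lower $H+g/\nu$ slightly outside the
ball and perturb it generically there. We obtain non-degenerate
Hamiltonians $H_\nu\to H$ in $C^\infty$, with $H_\nu\le f_\nu$ and
$H_\nu=f_\nu$ near $x_0$. Choose regular $J_\nu\to J$ and apply (b) with
$F_0=f_\nu$, $F_1=H_\nu$ and $\varepsilon=1/\nu$.

The linear homotopy from $f_\nu$ to $H_\nu$ is non-increasing, and $x_0$
has action $m$ at both ends. A continuation trajectory from $x_0$ to
$x_0$ therefore has zero energy and is constant. It is regular, since
near $x_0$ the equation does not depend on $s$. By compactness this count
is unchanged under small perturbations, so $x_0$ occurs in $\Phi x_0$.

By (c), $HF_n(H_\nu)$ is generated by a cycle $z$ of action at most
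$e+o(1)<m$. Thus $x_0$ does not occur in $z$. By (a) we have
$\Psi z=x_0$, and so $\Phi x_0+z=\partial Pz$. It follows that $x_0$
occurs in $\partial y_\nu$ for some orbit $y_\nu$ occurring in $Pz$. This
orbit has index $n+1$. Since $\|f_\nu-H_\nu\|\to m$,
$$m<\A_{H_\nu}(y_\nu)\le e+m+o(1).$$
We get Floer trajectories $u_\nu$ from $y_\nu$ to $x_0$ with
$E(u_\nu)\le e+o(1)$, along which the action is at least $m$.

For large $\nu$ the orbit $y_\nu$ is not contained in $Q$. Otherwise a
subsequence would converge to an orbit of $H$ in $Q$ of action at least
$m$, that is, to a point of $Z$. The linearized flows along $y_\nu$ would
then converge to the constant path. This forces the index into $[-n,n]$,
a contradiction.

We may therefore shift $s$ so that $u_\nu([0,\infty)\times S^1)\subset Q$
and $u_\nu(0,\cdot)$ meets $\partial Q$. There is no bubbling, so a
subsequence converges in $C^\infty_{\mathrm{loc}}$ to a solution $u$ for
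$(H,J)$ with the same two properties. It satisfies $E(u)\le e$ and
$\A_H(u(s,\cdot))\ge m$ for all $s$. As the energy is finite,
$u(s,\cdot)$ converges to $1$-periodic orbits along suitable sequences
$s_j^\pm\to\pm\infty$. The limit at $+\infty$ lies in $Q$ and has action
at least $m$, so it is a point of $Z$. Since $u(0,\cdot)$ meets
$\partial Q$, the map $u$ depends on $s$, and $E(u)>0$. The energy
identity gives the action of the other limit. $\Box$

\subsection{Functions of $K$.}
Let $C\subset B$ be a closed ball. We call a smooth function $h\ge0$
supported in $C$ a \textit{profile} if $m=\max h$ lies in $(e,2e]$, the
set $\{h=m\}$ has non-empty interior, and the Hessian of $h$ vanishes on
this set.

\begin{prop}\label{prof}
Let $\alpha_1,\ldots,\alpha_N$ be stabilizing forms defined near
$K^{-1}(C)$. There is a constant $L$ such that for every profile $h$
there is a loop $(x,\xi)$, over a value $a\in\operatorname{supp}h$, with
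$$\xi=-\nabla h(a),\qquad m-h(a)<A(x,\xi)\le3e,\qquad
\sum_{i=1}^N\Big|\oint\alpha_i\Big|\le L.$$
\end{prop}

\noindent\textbf{Proof.} Extend $H=h\circ K$ by zero. On $M_a$ we have
$X_H=X_{\nabla h(a)}$. By Lemma \ref{cpt} there are no non-constant
$1$-periodic orbits where $|\nabla h|<\delta_C$, so Proposition
\ref{traj} applies. The orbit $y$ has action greater than $\max H$, hence
it is non-constant. It lies on a level $M_a$ with $\nabla h(a)\neq0$.
Traversed backwards, it is a loop with period $-\nabla h(a)$ and area
$$-A(y)=m-h(a)+E(u)\in(m-h(a),3e].$$

Let $\alpha$ be one of the forms and $\kappa$ its constant. Fix a cutoff
function $\zeta$, supported in the domain of $\alpha$ and equal to $1$
near $K^{-1}(C)$. The $2$-form $\beta=d(\zeta\alpha)-\kappa\omega$ on $W$
does not depend on $h$, and $\beta(X_H,\cdot)=0$ everywhere. Since
$u_t=X_H+Ju_s$,
$$|\beta(u_s,u_t)|=|\beta(u_s,Ju_s)|\le\|\beta\|_{C^0}|u_s|^2.$$
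Integrate over $[s_j^-,s_j^+]\times S^1$, apply Stokes' theorem and let
$j\to\infty$. We obtain
$$\Big|\int_y\alpha-\kappa A(y)\Big|\le\|\beta\|_{C^0}\,e .$$
Hence $|\int_y\alpha|\le(\|\beta\|_{C^0}+3|\kappa|)e$, and we sum these
bounds to get $L$. $\Box$

\section{Proof of Theorem \ref{arc}.}\label{pf1}

We prove a statement which will also serve for Theorem \ref{leb}. Let
$\Pi\neq\R^k$ be a linear subspace and $C\subset B$ a closed ball. Let
$\alpha_1,\ldots,\alpha_N$ be stabilizing forms near $K^{-1}(C)$ such
that (\ref{ineq}) holds for all loops over $C$. Take $L$ from Proposition
\ref{prof}. Call a loop over $C$ \textit{admissible} if
$$0\le A(x,\xi)\le3e\qquad\textrm{and}\qquad
\sum_{i=1}^N\Big|\oint\alpha_i\Big|\le L .$$
By (\ref{ineq}) and Lemma \ref{cpt},
\begin{equation}\label{proper}
\textrm{the admissible loops with $|\xi''|\le R$ form a compact set, for
every $R$.}
\end{equation}

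\begin{prop}\label{main}
Let $D$ be a closed ball in the affine space $b+\Pi^\perp$ which lies in
the interior of $C$ and contains $b$ in its relative interior. Suppose
that for some $\delta>0$ all admissible loops over $D$ have
$|\xi''|\ge\delta$. Then there are an arc $\Gamma\subset D$ of finite
length from $b$ to $\partial D$ and a Borel function
$\tau:D\to[\delta,\infty]$ such that $\int_\Gamma\tau\,d\HH\le e$ and the
following holds. Over every $a\neq b$ with $\tau(a)<\infty$ there is an
admissible loop of positive area with $|\xi''|=\tau(a)$.
\end{prop}

\noindent\textbf{Proof.} Translating $K$, we may assume that $b=0$, so
$D\subset\Pi^\perp$. Put $\tau(0)=\delta$. For $a\in D\setminus\{0\}$ put
$$\tau(a)=\inf\{|\xi''| \mid (x,\xi)\textrm{ is an admissible loop over }
a,\ A(x,\xi)\ge\delta|a|/2\}.$$
Then $\tau\ge\delta$. By (\ref{proper}), $\tau$ is lower semicontinuous
and the infimum is attained when it is finite. The functions
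$$\tau_j(a)=\inf_{z\in D}\big(\tau(z)+j|a-z|\big),\qquad a\in\Pi^\perp,$$
are Lipschitz, satisfy $\tau_j\ge\delta=\tau_j(0)$, and increase to
$\tau$ on $D$. Let $d_j$ be the infimum of $\int_\gamma\tau_j\,ds$ over
Lipschitz paths $\gamma$ in $D$ from $0$ to $\partial D$. We claim that
\begin{equation}\label{dist}
d_j\le e\qquad\textrm{for all }j.
\end{equation}

Suppose that $d_j>e$ for some $j$. We first turn the distance function
into a profile. Let $\rho(a)$ be the distance from $0$ to $a$ in
$\Pi^\perp$ for the length element $\tau_j\,ds$. This function is locally
Lipschitz, and
$$|\nabla\rho|\le\tau_j\ \textrm{ a.e.},\qquad \rho(a)\ge\delta|a|,
\qquad \rho\ge d_j\ \textrm{ on }\partial D .$$
Choose $\lambda\in(3/4,1)$ and $m\in(e,2e]$ with $m<\lambda d_j$. Next
choose $r>0$ so that the ball $\{|a|\le r\}$ of $\Pi^\perp$ lies in $D$
and $\lambda\tau_j<\delta$ on it. Finally choose $\eta>0$ with
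$$4\eta<\lambda d_j-m,\qquad 16\eta\le\delta r .$$
Mollifying $\lambda\rho$, we get a smooth function $v$ such that on $D$
\begin{equation}\label{v}
|v-\lambda\rho|<\eta,\qquad|\nabla v|<\tau_j,\qquad
|\nabla v(a)|<\delta\ \textrm{ for }|a|\le r .
\end{equation}
Let $\psi:\R\to[0,m]$ be smooth with $0\le\psi'\le1$, vanishing exactly
on $(-\infty,2\eta]$ and equal to $m$ on $[m+3\eta,\infty)$. Then
$\psi(t)\ge\min(t-3\eta,m)$. The function $w=\psi\circ v$ on $D$ vanishes
near $0$ and equals $m$ near $\partial D$. Extend it by $m$ to
$\Pi^\perp$. If $|a|\ge r$ and $w(a)<m$, then
\begin{equation}\label{w}
w(a)\ge v(a)-3\eta\ge\lambda\delta|a|-4\eta\ge\delta|a|/2 .
\end{equation}
Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ exactly on
$[0,1/2]$ and supported in $[0,1]$. For small $\varepsilon>0$ the
function
$$h_\varepsilon(a)=\chi(|a'|/\varepsilon)\,\big(m-w(a'')\big)$$
is supported in $C$. It is a profile, because all derivatives of $\chi$
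vanish where $\chi=1$ and all derivatives of $\psi$ vanish where
$\psi=0$.

Proposition \ref{prof} gives an admissible loop
$(x_\varepsilon,\xi_\varepsilon)$ over a value $a_\varepsilon$ with
$|a_\varepsilon'|\le\varepsilon$ and $a_\varepsilon''\in D$. It satisfies
$$|\xi_\varepsilon''|\le|\nabla w(a_\varepsilon'')|,\qquad
A(x_\varepsilon,\xi_\varepsilon)>m-h_\varepsilon(a_\varepsilon)\ge
w(a_\varepsilon'').$$
By (\ref{proper}) we can pass to a limit along a sequence
$\varepsilon\to0$. We obtain an admissible loop $(x,\xi)$ over some
$a\in D$ with
$$\delta\le|\xi''|\le|\nabla w(a)|\le|\nabla v(a)|,\qquad
A(x,\xi)\ge w(a).$$
Since $\nabla w(a)\ne0$ we have $w(a)<m$, and (\ref{v}) shows that
$|a|>r$. By (\ref{w}) the area is at least $\delta|a|/2$, so this loop
enters the definition of $\tau(a)$. Consequently
$$\tau(a)\le|\xi''|\le|\nabla v(a)|<\tau_j(a)\le\tau(a).$$
This contradiction proves (\ref{dist}).

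Now choose paths $\gamma_j:[0,1]\to D$ of constant speed from $0$ to
$\partial D$ with $\int_{\gamma_j}\tau_j\,ds\le e+1/j$. Their lengths are
at most $(e+1)/\delta$, so a subsequence converges uniformly to a
Lipschitz path $\gamma$. For fixed $i$ the length with respect to
$\tau_i\,ds$ is lower semicontinuous, and $\tau_i\le\tau_j$ for $j\ge i$.
Hence $\int_\gamma\tau_i\,ds\le e$. Monotone convergence gives
$\int_\gamma\tau\,ds\le e$. The image of $\gamma$ contains an arc
$\Gamma$ with the same endpoints. This arc has finite length, and
$\int_\Gamma\tau\,d\HH\le\int_\gamma\tau\,ds\le e$. $\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{arc}.} Take $\Pi=\{0\}$ and $N=0$.
Then $\xi''=\xi$, and (\ref{ineq}) holds with $c=1$. Let $C\subset B$ be
a closed ball containing $D$ in its interior. By Lemma \ref{cpt},
Proposition \ref{main} applies with $\delta=\delta_C$. Since $T\le\tau$
on $D\setminus\{b\}$, the theorem follows. $\Box$

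\section{Proofs of Theorems \ref{leb} and \ref{app}.}\label{pf2}

\noindent\textbf{Proof of Theorem \ref{leb}.} Let $\Pi$ be the given
hyperplane, and take $C$ and $\alpha_1,\ldots,\alpha_N$ from Lemma
\ref{cone}. Let $\mathcal E$ be the Borel set of interior points of $C$
over which there is no loop with area in $[0,3e]$. By Lemma \ref{sard} it
is enough to show that $\mathcal E$ has measure zero.

Let $a\in\mathcal E$, and let $\ell$ be the line $a+\Pi^\perp$. There is
no admissible loop over $a$. By (\ref{proper}) there is a segment
$D\subset\ell$, centered at $a$ and interior to $C$, over which all
admissible loops have $|\xi''|\ge1$. Apply Proposition \ref{main} with
$a$ in place of $b$. The arc $\Gamma$ is one of the two halves of $D$,
and almost none of its points lie in $\mathcal E$. Hence $a$ is not a
density point of $\mathcal E\cap\ell$ in $\ell$.

This holds for every $a\in\mathcal E$. By the Lebesgue density theorem,
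$\mathcal E$ meets each line parallel to $\Pi^\perp$ in a set of measure
zero. Fubini's theorem finishes the proof. $\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{app}.} In each case we check that
the hyperplane $\{\theta_k=0\}$ contains no null vector for $M_b$.

(1) For a non-zero $\theta$ in this hyperplane, the form
$\alpha=\sum_{i<k}\theta_i\alpha_i$ is stabilizing and
$\alpha(X_\theta)>0$ on $M_b$.

(2) The contact form extends to a primitive $\alpha$ of $\omega$ near the
hypersurface. It is stabilizing, with $\kappa=1$, and $\alpha(X_1)$ is
nowhere zero and of constant sign on $M_b$.

(3) With $\omega=dp\wedge dq$, the form $\alpha=p\,dq$ is stabilizing and
$\alpha(X_1)=|p|^2$. Suppose that $\int|p|^2d\mu=0$ for an invariant
probability measure $\mu$ on $M_b$. Then $p$ vanishes along every
trajectory of $X_1$ in the support of $\mu$, so these trajectories are
equilibria. This is impossible because $K$ is a submersion. $\Box$

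\section{Two examples.}\label{ex}

Let $k\geq2$. Following E. Zehnder, \cite{Z}, give $\T^4$ a constant
symplectic form for which one of the coordinates, $y\in\R/\Z$, generates
a linear flow without closed orbits. Both examples live on
$W=\T^{2l}\times(\T^4)^{k-1}$, with $K_i=y_i$ for $i<k$. Here $\T^{2l}$
is a flat torus, so large that the bounded subset of $\R^{2l}$ which we
use is displaceable in it.

The first example shows that ``almost every'' cannot be replaced by
``every'' in Theorems \ref{leb} and \ref{app}(1). Take $l=3$, and let
$K_k$ be a proper function on $\R^6$ whose zero level is non-empty,
regular and free of closed orbits, \cite{G1}. Constant $1$-forms on the
factors $\T^4$ satisfy the hypothesis of Theorem \ref{app}(1). Yet
$\varphi$ acts freely on every level with $a_k=0$, so a whole
hypersurface of values is not periodic.

The second example shows that the estimate in Theorem \ref{arc} has no
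analogue for Lebesgue measure. Take $l=1$, let $B$ be the ball of radius
$1/4$ around $0$, and for large $\nu$ put
$$K_k=\pi|z|^2-2-g(y),\qquad g(y)=\nu^{-1/2}\sum_{i<k}\sin(\nu y_i),
\qquad z\in\R^2 .$$
The set $U$ lies in $\{\pi|z|^2<3\}$, so one value of $e$ serves for all
$\nu$. We have
$$X_\xi=\xi_kX_{\pi|z|^2}+\sum_{i<k}(\xi_i-\xi_k\partial_ig)X_{y_i},$$
so the periods are the non-zero integer multiples of $(\nabla g,1)$. Thus
$T(a)\le R$ implies $|\cos(\nu a_i)|\le R\nu^{-1/2}$ for all $i<k$. For
fixed $R$, the set $\{T\le R\}$ is confined to thin tubes around a grid
of parallel lines, and its measure tends to zero as $\nu\to\infty$.

\end{document}
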